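\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{ass}{Standing assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ox}{\otimes}
\newcommand{\dee}{\mathrm d}
\newcommand{\dd}{\mathbf d}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
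\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Rigidity of the Levi-Civita connection on noncommutative manifolds with trivial centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local geometry of compact noncommutative Riemannian manifolds with trivial centre. These are Hermitian differential structures with a symmetric metric, no inner directions, a tracial volume, elliptic regularity and Weyl's law, whose von Neumann algebra is a factor. We prove that the Levi-Civita connection exists and is unique. We then show that, on a finite cover, it is the connection of a left invariant metric on a nilpotent Lie group acting on the algebra. No group action or deformation parameter is assumed.

The scalar curvature is therefore never positive. If the metric is Einstein, or the dimension is two, the space is a finite quotient of a matrix algebra over a flat noncommutative torus.
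\end{abstract}

\tableofcontents
\parskip=4pt
\parindent=0pt

\section{Introduction}

Gromov's theorem on almost flat manifolds \cite{Gro} says that a compact manifold which collapses to a point with bounded curvature is finitely covered by a nilmanifold. In this paper we prove that a noncommutative Riemannian manifold whose centre consists of the scalars has the same local geometry.

Mesland and Rennie \cite{MR} formulate Riemannian geometry for a calculus $\dee:\B\to\Omega$ equipped with a Hermitian inner product and a projection $\Psi$ onto symmetric two-tensors. They give criteria for the existence and uniqueness of a Levi-Civita connection, and verify them for $\theta$-deformations. Other existence theorems cover centred bimodules \cite{BGJ,BGM,FMR} and cocycle deformations \cite{BGG}. The purpose of such connections is to define curvature \cite{MRCurve}, which raises the question of which curvatures occur. A $\theta$-deformed sphere is curved, but it also has a large centre. The familiar infinite dimensional tracial examples with trivial centre are the noncommutative tori and the quantum Heisenberg manifolds. One would like to know whether there are also round spheres, hyperbolic surfaces, or indeed any curved Einstein spaces of this kind.

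We show that there are none. Under the axioms of Definition \ref{def:main}, we construct a nilpotent Lie group $H$ with a metric on its Lie algebra $\hh$, a finite group $K$ of isometric automorphisms of $\hh$, and an action of $H\rtimes K$ on an algebra $\A$, such that
\begin{equation}\label{eq:intro}
\B=\A^K,\qquad \Omega=(\A\ox\hh)^K,\qquad (\dee b)_i=X_ib,\qquad
(\nabla\omega)_{ij}=X_j\omega_i-\sum_k\Gamma^k_{ji}\omega_k .
\end{equation}
Here $(X_i)$ is an orthonormal basis of $\hh$, and the $\Gamma^k_{ji}$ are the Christoffel symbols of $H$. This is Theorem \ref{thm:main}. If the Ricci tensor is semidefinite, or the dimension is two, then $H$ is abelian and $\A$ is a matrix algebra over a noncommutative torus (Corollary \ref{cor:torus}). The quantum Heisenberg manifolds show that $H$ need not be abelian in general.

The first half of the proof is algebraic. A Koszul formula built from the divergence produces a bimodule connection; for commutative algebras such a formula is due to Majid \cite{Maj}. The bimodule maps between tensor powers of $\Omega$ then form a symmetric tensor category. Doplicher--Roberts duality \cite{DR} supplies a structure group and a frame bundle. On the frame bundle, a version of the Ambrose--Singer connection \cite{AS} generates a finite dimensional Lie algebra of derivations.

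The second half is analytic, and is a statement about an arbitrary Lie group acting on a finite factor. When smooth vectors are bounded and the character of the action exists, the character is a positive measure. Theorem \ref{thm:nil} says that if this measure has an atom at the identity, then the Lie algebra is nilpotent. In the geometric situation Weyl's law provides the atom. The proof studies elements of the factor which approximately implement small group elements. It shows that their positions and frequencies form, in a scaling limit, a closed subgroup of $\hh\oplus\hh^*$.

The closest earlier results are those of Hawkins \cite{Haw04,Haw07}, who proved that a first order deformation of a compact Riemannian manifold, compatible with its geometry, is locally built from commuting Killing fields. Our theorem is a non-perturbative counterpart, and starts from no commutative manifold. The reconstruction theorems of Connes \cite{Con} and \'Ca\'ci\'c \cite{Cac} assume commutativity, respectively commutativity up to a given torus action. Theorem \ref{thm:nil} is related to the classification of ergodic actions of compact abelian groups \cite{OPT} and of $SU(2)$ \cite{Was}, but involves no compactness of the group. The use of commutators to contradict a minimal choice goes back to Zassenhaus and Margulis, and Carri\`ere's theorem on Riemannian foliations of polynomial growth \cite{Car} is a classical analogue.

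\subsection*{Structure of the paper}

Section \ref{sec:forms} contains the definitions. In Section \ref{sec:LC} we construct the Levi-Civita connection and prove that it is unique. The frame bundle and its Lie group action are built in Section \ref{sec:frame}. Section \ref{sec:nil}, which can be read independently, proves the nilpotency theorem. The structure theorem and its consequences for curvature are in Section \ref{sec:main}, and Section \ref{sec:limits} describes what lies outside our hypotheses.

\section{Noncommutative Riemannian manifolds}\label{sec:forms}

\subsection{Differential forms and connections}

Let $\B$ be a unital dense $*$-subalgebra of a $C^*$-algebra, all of whose matrix algebras are spectral invariant. A \emph{Hermitian differential structure} \cite{MR} on $\B$ consists of the following data.
\begin{itemize}
\item A derivation $\dee:\B\to\Omega$ into a bimodule spanned by the elements $a\,\dee b$. We put $T^k=\Omega^{\ox_\B k}$ and $T^0=\B$.
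\item An antilinear involution $\dag$ of $\Omega$ with $(a\omega b)^\dag=b^*\omega^\dag a^*$ and $(\dee b)^\dag=-\dee(b^*)$.
\item A right $\B$-valued inner product on $\Omega$ with $\ip{b\omega}{\eta}=\ip{\omega}{b^*\eta}$, admitting a finite frame $(\omega_j)$, so that $\omega=\sum_j\omega_j\ip{\omega_j}{\omega}$.
\item A self-adjoint bimodule projection $\Psi$ on $T^2$ which commutes with $\dag$, and whose range contains $\sum\dee a_i\ox\dee b_i$ whenever $\sum a_i\,\dee b_i=0$.
\end{itemize}

To avoid signs we write $\omega^*=-\omega^\dag$ and $(\omega_1\ox\cdots\ox\omega_k)^*=\omega_k^*\ox\cdots\ox\omega_1^*$. We set
\[
(t,t')=\ip{t^*}{t'}\quad(t,t'\in T^k),\qquad \ev(\omega\ox\eta)=(\omega,\eta),\qquad G=\sum_j\omega_j\ox\omega_j^*,\qquad \sigma=2\Psi-1 .
\]
The maps $\ev_i$ and $\sigma_i$ act on the legs $i,i+1$ of a tensor. The tensor $G$ is central, the map $b\mapsto bG$ is the adjoint of $\ev$, and
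\begin{equation}\label{eq:snake}
\ev_1(\omega\ox G)=\omega=\ev_2(G\ox\omega).
\end{equation}
The involution $\sigma$ is unitary and satisfies $(\sigma t,t')=(t,\sigma t')$. The exterior derivative $\dd(a\,\dee b)=(1-\sigma)(\dee a\ox\dee b)$, which is twice that of \cite{MR}, is well defined, and
\begin{equation}\label{eq:dd}
\dd(b\omega)=b\,\dd\omega+(1-\sigma)(\dee b\ox\omega),\qquad \dd(\omega b)=(\dd\omega)b-(1-\sigma)(\omega\ox\dee b).
\end{equation}

\begin{defn}
A \emph{$\sigma$-connection} is a linear map $\nabla:\Omega\to T^2$ such that
\[
\nabla(\omega b)=(\nabla\omega)b+\omega\ox\dee b,\qquad \nabla(b\omega)=b\nabla\omega+\sigma(\dee b\ox\omega).
\]
It is \emph{torsion-free} if the bimodule map $(1-\sigma)\nabla+\dd$ vanishes, or equivalently if $\sigma\nabla\dee b=\nabla\dee b$ for all $b$. It is a \emph{Levi-Civita connection} if in addition
\begin{equation}\label{eq:LC}
\dee(\omega,\eta)=\ev_1(\omega\ox\nabla\eta)+\ev_2(\sigma\nabla\omega\ox\eta),\qquad \sigma\nabla\omega=(\nabla\omega^*)^* .
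\end{equation}
\end{defn}

In the terminology of \cite{MR}, this is a Hermitian torsion-free $\dag$-bimodule connection with braiding $\sigma$.

\subsection{The axioms}

\begin{defn}\label{def:main}
A \emph{compact noncommutative Riemannian manifold} of dimension $n>0$ is a Hermitian differential structure on $\B$, with a faithful tracial state $\tau$ on the $C^*$-closure of $\B$, such that the following hold.
\begin{enumerate}
\item[(R1)] \emph{Symmetry.} We have $\ev\circ\sigma=\ev$ on $T^2$, and $\ev_1\sigma_2=\ev_2\sigma_1$ on $T^3$.
\item[(R2)] \emph{No inner directions.} If $\Phi:\Omega\to T^k$ is a bimodule map and there is $t\in T^k$ with $\Phi(\dee b)=tb-bt$ for all $b$, then $\Phi=0$.
\item[(R3)] \emph{Volume.} We have $\tau((\omega,\eta))=\tau((\eta,\omega))$, and there is a divergence $\delta:\Omega\to\B$ with $\tau(\delta(\omega)b)=-\tau((\omega,\dee b))$.
\item[(R4)] \emph{Regularity.} The Laplacian $\Delta=-\delta\dee$ is essentially self-adjoint on $\B\subset L^2(\B,\tau)$, and $\B=\bigcap_k\Dom\overline\Delta^{\,k}$.
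\item[(R5)] \emph{Weyl's law.} We have $\ev(G)=n$, and the rank $\mathcal N(\lambda)$ of the spectral projection of $\overline\Delta$ for $[0,\lambda]$ satisfies $0<\limsup_{\lambda\to\infty}\lambda^{-n/2}\mathcal N(\lambda)<\infty$.
\end{enumerate}
It has \emph{trivial centre} if the weak closure of $\B$ on $L^2(\B,\tau)$ is a factor.
\end{defn}

\begin{rmk}
Compact Riemannian manifolds satisfy (R1)--(R5), with $\sigma$ the flip. The first identity in (R1) says that the metric is a symmetric tensor. The second is necessary for a Levi-Civita connection to exist, as one sees by applying \eqref{eq:LC} to $(\omega b,\eta)=(\omega,b\eta)$. Axiom (R2) excludes finite differences and matrix geometries. Axioms (R4) and (R5) correspond to the finiteness and dimension conditions of \cite{Con}.
\end{rmk}

Since $\tau$ is a faithful trace, (R3) implies that $\tau\circ\delta=0$ and
\begin{equation}\label{eq:div}
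\delta(b\omega)=b\,\delta\omega+(\dee b,\omega),\qquad\delta(\omega b)=(\delta\omega)b+(\omega,\dee b).
\end{equation}

\begin{ass}
In Sections \ref{sec:LC}, \ref{sec:frame} and \ref{sec:main} we fix a compact noncommutative Riemannian manifold of dimension $n$ with trivial centre.
\end{ass}

\section{Existence and uniqueness of the Levi-Civita connection}\label{sec:LC}

\subsection{A bimodule connection from the divergence}

\begin{lemma}\label{lem:exist}
There is a torsion-free $\sigma$-connection.
\end{lemma}

\begin{proof}
Define $D_\pm:T^2\to\Omega$ by
\begin{align*}
D_+(\eta\ox\omega)&=\delta(\eta)\omega+\eta\,\delta(\omega)+\dee(\eta,\omega)+\ev_1(\eta\ox\dd\omega)-\ev_2(\dd\eta\ox\omega),\\
(D_-\beta,\rho)&=\delta\big(\ev_2((1-\sigma)\beta\ox\rho)\big)+(\beta,\dd\rho),\qquad\rho\in\Omega .
\end{align*}
By \eqref{eq:dd} and \eqref{eq:div}, the values of the first formula on $(\eta b,\omega)$ and $(\eta,b\omega)$ differ by $(\ev_1\sigma_2-\ev_2\sigma_1)(\eta\ox\dee b\ox\omega)$, which is zero by (R1). The right side of the second formula is right $\B$-linear in $\rho$, because the two terms containing $\dee b$ are $\pm((1-\sigma)\beta,\rho\ox\dee b)$. So both maps are well defined. The same Leibniz rules and (R1) give
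\begin{align*}
D_\pm(b\beta)&=bD_\pm\beta+\ev_1\big(\dee b\ox(1\pm\sigma)\beta\big),\\
D_\pm(\beta b)&=(D_\pm\beta)b+\ev_2\big((\sigma\pm1)\beta\ox\dee b\big).
\end{align*}
Put $D=\frac12(D_++D_-)$. Then $D(\eta\ox\omega)-\delta(\eta)\omega$ is left $\B$-linear in $\eta$. By \eqref{eq:snake} there is a unique $\nabla\omega\in T^2$ with
\[
\ev_1(\eta\ox\sigma\nabla\omega)=D(\eta\ox\omega)-\delta(\eta)\omega\qquad\text{for all }\eta .
\]
Replacing $\omega$ by $b\omega$ produces the extra term $(\eta,\dee b)\omega$. Replacing $\omega$ by $\omega b$ produces $\ev_2\sigma_1(\eta\ox\omega\ox\dee b)=\ev_1(\eta\ox\sigma(\omega\ox\dee b))$. Thus $\nabla$ is a $\sigma$-connection. Subtracting the bimodule map $\frac12((1-\sigma)\nabla+\dd)$ makes it torsion-free.
\end{proof}

Let $c_k=\sigma_k\cdots\sigma_1:\Omega\ox_\B T^k\to T^k\ox_\B\Omega$. A $\sigma$-connection extends to maps $T^k\to T^{k+1}$, with $\nabla=\dee$ on $\B$, by
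\[
\nabla(t\ox t')=t\ox\nabla t'+(1\ox c_l)(\nabla t\ox t'),\qquad t'\in T^l .
\]
These are right connections, and $\nabla(bt)=b\nabla t+c_k(\dee b\ox t)$. For a bimodule map $\Phi:T^k\to T^l$ we put $\nabla\Phi=\nabla\circ\Phi-(\Phi\ox1)\circ\nabla$, and we call $\Phi$ \emph{parallel} if $\nabla\Phi=0$.

\begin{lemma}\label{lem:natural}
\begin{enumerate}
\item Let $A:T^k\to T^l$ be right $\B$-linear, and suppose that $A(bt)-bA(t)=\Phi(\dee b\ox t)$ for a bimodule map $\Phi:T^{k+1}\to T^l$. Then $\Phi=0$.
\item Every bimodule map $\Phi:T^k\to T^l$ satisfies $c_l(1\ox\Phi)=(\Phi\ox1)c_k$, and $\nabla\Phi$ is a bimodule map for each $\sigma$-connection $\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_k\in T^{2k}$ be the central tensor obtained by nesting $k$ copies of $G$, and put $t=(A\ox1)G_k$. Then $tb-bt=(\Phi\ox1)(\dee b\ox G_k)$. By (R2), $(\Phi\ox1)(\omega\ox G_k)=0$ for all $\omega$, and \eqref{eq:snake} gives $\Phi=0$. For the second statement, apply the first to $A=\nabla\Phi$. Its commutator with $b$ sends $t$ to $\big(c_l(1\ox\Phi)-(\Phi\ox1)c_k\big)(\dee b\ox t)$.
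\end{proof}

\subsection{The structure group}

We use the Doplicher--Roberts theorem \cite{DR} in the following form. Consider a symmetric $C^*$-tensor category with direct sums, subobjects and conjugates, whose unit is simple and whose twist is trivial. It is equivalent, as a symmetric tensor $*$-category, to the category of finite dimensional unitary representations of a compact group.

\begin{prop}\label{prop:K}
The dimension $n$ is an integer. With $V=\R^n$, there is a closed subgroup $K\subset O(V)$ and there are linear bijections
\[
\{\text{bimodule maps }T^k\to T^l\}\longrightarrow\mathrm{Hom}_K(V_\C^{\ox k},V_\C^{\ox l})
\]
preserving composition, tensor products and adjoints. They send $\sigma$ to the flip and $\ev$ to the standard bilinear form.
\end{prop}

\begin{proof}
The modules $T^k$ have finite frames, so bimodule maps between them are adjointable, and the adjoints are bimodule maps. The norm completions of these morphism spaces form a $C^*$-tensor category. Its unit is simple because $\B$ has centre $\C$, and $\Omega$ is self-conjugate by \eqref{eq:snake}. The morphism spaces are then finite dimensional \cite{LR}, so the completion has added nothing.

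Lemma \ref{lem:natural}(2) for $\Phi=\sigma$ is the braid relation. For general $\Phi$ it says that the resulting permutations are natural, so $\sigma$ defines a symmetry. The twist of $\Omega$ sends $\omega$ to
\[
\ev_1\sigma_2(G\ox\omega)=\ev_2(\sigma G\ox\omega)=\omega,
\]
by (R1) and \eqref{eq:snake}. We add direct sums and subobjects and apply the Doplicher--Roberts theorem. The representation corresponding to $\Omega$ is faithful, since $\Omega$ generates the category. By (R1) and \eqref{eq:snake}, the matrix of the invariant form $\ev$ is symmetric and unitary, and so it is the identity in a suitable orthonormal basis. The dimension of the representation is $\ev(G)=n$.
\end{proof}

From now on we identify a bimodule map with its matrix in the standard basis $(e_i)$ of $V$. Central tensors are bimodule maps $\B\to T^k$, so they are identified with $K$-invariant tensors on $V$. Fixing the value $k$ of the last output index of $\nabla\Phi$ gives a matrix $\nabla_k\Phi$. By the definitions and Lemma \ref{lem:natural}(2), $\nabla_k$ satisfies the Leibniz rule for composition and for tensor products.

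\begin{lemma}\label{lem:parallel}
For any torsion-free $\sigma$-connection, $\sigma$ is parallel.
\end{lemma}

\begin{proof}
Put $Q=\nabla\sigma$. We compute
\begin{align*}
\nabla\nabla(\omega b)&=(\nabla\nabla\omega)b+(1+\sigma_2)(\nabla\omega\ox\dee b)+\omega\ox\nabla\dee b,\\
\nabla\nabla(b\omega)&=b\nabla\nabla\omega+(1+\sigma_2)\sigma_1(\dee b\ox\nabla\omega)+\sigma_1\sigma_2(\nabla\dee b\ox\omega)+Q(\dee b\ox\omega).
\end{align*}
As $\nabla\dee b$ is symmetric, the braid relation shows that $A=(1-\sigma_2)\nabla\nabla$ is right linear, with $A(b\omega)-bA\omega=(1-\sigma_2)Q(\dee b\ox\omega)$. Lemma \ref{lem:natural}(1) gives $\sigma_2Q=Q$. So the matrix $Q^{ij}_{abk}$, with inputs written above and outputs below, is symmetric in $b,k$.

Differentiating $\ev_1\sigma_2=\ev_2\sigma_1$, the two terms containing $\nabla_k\ev$ cancel, and we get $Q^{ij}_{abk}=Q^{jb}_{iak}$. Differentiating $\sigma^2=1$ gives $Q^{jb}_{iak}=-Q^{bj}_{aik}$. Hence $Q^{ij}_{abk}$ is antisymmetric in $i,b$ and symmetric in $b,k$, which forces $Q=0$.
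\end{proof}

The tensor $Q$ plays the role of the metacurvature in \cite{Haw07}.

\begin{thm}\label{thm:LC}
There is a unique Levi-Civita connection. Moreover, every bimodule connection on $\Omega$ has braiding $\sigma$.
\end{thm}

\begin{proof}
The last statement is Lemma \ref{lem:natural}(1) applied to the difference of two bimodule connections.

Let $\nabla^0$ be a torsion-free $\sigma$-connection and put $q_{ijk}=(\nabla^0_k\ev)_{ij}$. This is symmetric in $i,j$ by (R1) and Lemma \ref{lem:parallel}. The torsion-free $\sigma$-connections are the maps $\nabla^0+C$, where $C:\Omega\to T^2$ is a bimodule map whose matrix $C_{ijk}$ is symmetric in the output indices $j,k$. By (R1), the first equation in \eqref{eq:LC} says that $\ev$ is parallel, that is, $C_{ijk}+C_{jik}=q_{ijk}$. The unique solution is the $K$-invariant tensor
\[
C_{ijk}=\tfrac12(q_{ijk}+q_{ikj}-q_{jki}).
\]
If $\nabla$ is the resulting connection, then $\omega\mapsto\sigma(\nabla\omega^*)^*$ is again a torsion-free $\sigma$-connection satisfying the first equation in \eqref{eq:LC}. It therefore equals $\nabla$, and this is the second equation.
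\end{proof}

\section{The frame bundle}\label{sec:frame}

\subsection{The algebra of the frame bundle}

We apply the usual construction of an algebra from a tensor functor on the representations of $K$; see for instance \cite{Nes}. Let $\F$ be spanned by symbols $t[v]$, bilinear in $t\in T^k$ and $v\in V_\C^{\ox k}$, subject to
\[
(\Phi t)[v]=t[\Phi^\top v]
\]
for all bimodule maps $\Phi$, where $\Phi^\top$ is the transposed matrix. Set
\[
t[v]\,t'[v']=(t\ox t')[v\ox v'],\qquad t[v_1\ox\cdots\ox v_k]^*=t^*[\bar v_k\ox\cdots\ox\bar v_1],\qquad \alpha_u(t[v])=t[uv]
\]
for $u\in K$. The involution respects the relations: the identity $((\Phi t^*)^*,t')=(t,\Phi^*t')$ shows that the matrix of $t\mapsto(\Phi t^*)^*$ is the conjugate of that of $\Phi$, with the order of the legs reversed.

By semisimplicity, $\F=\bigoplus_\pi T_\pi\ox V_\pi^*$, where $T_\pi$ is the bimodule corresponding to the irreducible representation $V_\pi$ of $K$. So the components $t_I=t[e_I]$, for $I$ a multi-index, give identifications
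\begin{equation}\label{eq:assoc}
\B=\F^K,\qquad T^k=(\F\ox V^{\ox k})^K,\qquad \ip{t}{t'}=\sum_It_I^*t'_I .
\end{equation}
Bimodule maps act on components through their matrices, and central tensors have scalar components.

Let $\EE:\F\to\B$ be the average over $K$, and write $\tau$ also for $\tau\circ\EE$. By \eqref{eq:assoc} and Schur orthogonality, $\tau$ is a faithful state on $\F$. It is a trace. Indeed, for $x\in\F$ let $\eta\in\Omega$ be the $K$-average of $x\ox e_i$. Then (R3) gives
\[
\tau(\omega_ix)=\tau((\omega,\eta))=\tau((\eta,\omega))=\tau(x\omega_i),
\]
and $\F$ is generated by $\B$ and the $\omega_i$. These generators act boundedly on $L^2(\F)$, since $\sum_i\omega_i^*\omega_i\in\B$. We let $N$ be the finite von Neumann algebra that they generate.

\subsection{The Lie algebra of the frame bundle}

Let $\kk\subset\mathfrak{so}(V)$ be the Lie algebra of $K$, and let $\nabla$ be the Levi-Civita connection. Endomorphisms of $V$ act on tensors as derivations. Each $A\in\kk$ gives a $*$-derivation $Y_A(t[v])=t[Av]$ of $\F$.

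\begin{lemma}\label{lem:AS}
There is a $K$-equivariant linear map $w\mapsto S_w$ from $V$ to $\mathfrak{so}(V)$ such that $(\nabla t)[v\ox w]=t[S_wv]$ for every central tensor $t$.
\end{lemma}

\begin{proof}
The functions $f_{t,v}(u)=t[uv]$ on $O(V)$, with $t$ central, span the algebra of representative functions on $K\backslash O(V)$. By the Peter--Weyl theorem, the linear relations among them are generated by bilinearity and $f_{\Phi t,v}=f_{t,\Phi^\top v}$, where $\Phi$ is an $O(V)$-intertwiner. By the first fundamental theorem of invariant theory, these intertwiners are generated by $\sigma$, $\ev$ and $G$, all of which are parallel. So for $w\in V$ the functional $f_{t,v}\mapsto(\nabla t)[v\ox w]\in\C$ is well defined.

It is a point derivation at the base point by the Leibniz rule, and it is real by the second equation in \eqref{eq:LC}. It is therefore given by a unique tangent vector $S_w\in\kk^\perp\subset\mathfrak{so}(V)$. Uniqueness implies linearity and equivariance.
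\end{proof}

Define a bimodule map $S:\Omega\to T^2$ by $(S\omega)[v\ox w]=\omega[S_wv]$, and put $\widetilde\nabla=\nabla-S$. All central tensors are parallel for $\widetilde\nabla$, and so is $\ev$. By \eqref{eq:snake}, every bimodule map is then parallel. Hence
\[
X_w(t[v])=(\widetilde\nabla t)[v\ox w],\qquad w\in V,
\]
is a well-defined derivation of $\F$. It is a $*$-derivation by \eqref{eq:LC} and the reality of $S$, and $\alpha_uX_w\alpha_u^{-1}=X_{uw}$ for $u\in K$. We write $X_i=X_{e_i}$.

\begin{prop}\label{prop:lie}
The derivations $Y_A+X_w$ form a Lie algebra $\hh\cong\kk\oplus V$, with
\begin{equation}\label{eq:bracket}
[Y_A,X_w]=X_{Aw},\qquad [X_w,X_v]-X_{S_vw-S_wv}\in\{Y_A:A\in\kk\}.
\end{equation}
We have $\tau\circ X=0$ for all $X\in\hh$, and $\Delta=-\sum_iX_i^2$ on $\B$.
\end{prop}

\begin{proof}
For $b\in\B$ we have $X_wX_vb=(\nabla\dee b)[v\ox w]-X_{S_wv}b$. Since $\nabla\dee b$ is symmetric, the $*$-derivation $Z_{w,v}=[X_w,X_v]-X_{S_vw-S_wv}$ vanishes on $\B$. By equivariance, $\omega\mapsto(Z_{e_a,e_b}\omega_i)_{i,a,b}$ is then a bimodule map $\Omega\to T^3$, and so it has a scalar matrix. Thus there is $A\in\mathrm{End}(V)$ with $Z_{w,v}(t[v'])=t[Av']$ for one-forms $t$, and hence for all tensors. A derivation kills scalars, so $A$ annihilates all $K$-invariant tensors. A compact linear group is the stabiliser of its invariant tensors, so $A\in\kk$. This proves \eqref{eq:bracket}. If $Y_A+X_w=0$, then $(\dee b)[w]=0$ for all $b$, so that $w=0$ and then $A=0$.

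By \eqref{eq:div}, $\delta-\ev\circ\widetilde\nabla$ is a bimodule map, and so it has the form $\omega\mapsto\omega[z]$ for a $K$-invariant $z\in V_\C$. The central one-form with components $\bar z$ has divergence $|z|^2$. Since $\tau\circ\delta=0$ we get $z=0$, so that $\delta\omega=\sum_iX_i\omega_i$. This gives the formula for $\Delta$. Finally, if $\eta$ is the $K$-average of $x\ox e_i$, then $\tau(X_ix)=\tau(\delta\eta)=0$.
\end{proof}

\subsection{Integration to a group action}

Nelson's theorem \cite{Nel} states the following. Suppose that a Lie algebra acts by skew-symmetric operators on a dense invariant subspace of a Hilbert space, and that the sum of the squares of a basis is essentially self-adjoint. Then the closures of these operators generate a unitary representation of the simply connected group.

\begin{prop}\label{prop:integrate}
There is a Lie group $H\subset\mathrm{Aut}(N)$ with Lie algebra $\hh$, containing $K$, whose action integrates that of $\hh$. Its smooth vectors in $L^2(N)$ form a $*$-subalgebra $\A\subset N$, and the $K$-finite part of $\A$ is $\F$. The algebra $N$ is a factor.
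\end{prop}

\begin{proof}
Let $(t_j)_{j=1}^l$ be a frame for $T^k$. Let $v:T^k\to\B^l$ be the isometry $t\mapsto(\ip{t_j}{t})_j$, and put $p=vv^*$. By the Leibniz rule, the symmetric operator
\[
v\Big(-\sum_iX_i^2\Big)v^*+(1-p)\Delta(1-p)
\]
on $\B^l$ differs from $\Delta$ by a first order operator with bounded coefficients. It is essentially self-adjoint by (R4) and the Kato--Rellich theorem. So $\sum X_i^2$ is essentially self-adjoint on each $K$-isotypic component of $\F$, and the Casimir operator of $K$ is a scalar there. Nelson's theorem now gives a connected Lie group of unitaries of $L^2(N)$ with Lie algebra $\hh$. It is normalised by $K$ and contains the identity component of $K$, so together they generate a Lie group $H$.

Multiplication by an element of $\F$ preserves the space $\A$ of smooth vectors, because its commutators with $\hh$ are again such multiplications. By (R4), $\A^K=\B$. For $t\in(\A\ox V^{\ox k})^K$ we get $t=\sum_jt_j\ip{t_j}{t}\in T^k$. Thus the $K$-finite part of $\A$ is $\F$, and in particular $\F$ is dense in the Fr\'echet space $\A$.

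By (R4) and the closed graph theorem, $(1+\overline\Delta)^{-k}$ is bounded from $L^2(\B)$ to $N$ for some $k$. It is then bounded from $L^1$ to $L^2$ by duality, so that $\|b\|\le C\|(1+\Delta)^{2k}b\|_1$ for $b\in\B$. Take $b=\EE(x^*x)$ with $x\in\F$. The Leibniz rule gives $\|\EE(x^*x)\|\le C\|x\|_{(4k)}^2$, where $\|\cdot\|_{(s)}$ is the $L^2$-Sobolev norm of order $s$ for $H$. Sobolev's inequality on $K$, applied to $u\mapsto\alpha_u(x)\xi$ for unit vectors $\xi$, gives
\[
\|x\|^2\le C\sum_D\|\EE((Dx)^*Dx)\|\le C'\|x\|^2_{(4k+\dim K)},
\]
where $D$ runs over the monomials of degree at most $\dim K$ in a basis of $\kk$. So $\A\subset N$ is a Fr\'echet $*$-algebra on which $\hh$ acts by $*$-derivations. Hence $H$ acts by automorphisms of $\A$, and of $N$.

The centre of $N$ is $H$-invariant, so its intersection with $\F$ is dense in it. If $x\in\F$ is central, then the $K$-averages of the tensors $x\ox e_I$ are central tensors. Their components are scalars, and $x$ is a linear combination of such components. So $N$ is a factor.
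\end{proof}

\section{Lie group actions on finite factors}\label{sec:nil}

In this section $N$ is any finite factor, with trace $\tau$, and $\alpha$ is a continuous action on $N$ of a Lie group $H$ of dimension $m$. We write $\A\subset L^2(N)$ for the smooth vectors, $L_a$ and $R_a$ for left and right multiplication by $a$, and $\alpha_f=\int f(g)\alpha_g\,dg$, using left Haar measure. We assume that
\begin{equation}\label{eq:hyp}
\A\subset N,\qquad \alpha_f\text{ is trace class on }L^2(N)\text{ for all }f\in C_c^\infty(H).
\end{equation}
By the closed graph theorem, the operator norm on $\A$ is dominated by a Sobolev norm.

\subsection{The character is a positive measure}

We say that an operator $T$ on $L^2(N)$ has \emph{kernel} $\kappa\in N\ox_{\min}N^\op$ if
\[
(\tau\ox\tau)\big(\kappa(a\ox b^\op)\big)=\tau(a\,Tb),\qquad a,b\in N.
\]
The kernel is unique. If $T=\sum_ia_i\tau(b_i\,\cdot)$ with $\sum\|a_i\|\|b_i\|<\infty$, then $\kappa=\sum a_i\ox b_i^\op$. Each $\alpha_f$ has such an expansion, because it stays trace class when multiplied on both sides by powers of the Laplacian of $H$. We denote its kernel by $\kappa_f$.

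\begin{lemma}\label{lem:measure}
The map $a\ox b^\op\mapsto L_aR_b$ extends to an isometric representation of $N\ox_{\min}N^\op$ on $L^2(N)$. Let $k_f$ be the image of $\kappa_f$. Then $f\mapsto k_f$ is a positive operator valued Radon measure on $H$, and
\[
\mu(f):=\Tr\alpha_f=\ip{1}{k_f1}
\]
is a positive Radon measure.
\end{lemma}

\begin{proof}
Each $a\ox b^\op\mapsto\tau(a\alpha_g(b))$ is a state on the algebraic tensor product. So $\kappa_f\ge0$ for $f\ge0$. If also $\int f=1$, then $a\ox b^\op\mapsto\tau(a\alpha_f(b))$ is a state on $N\ox_{\min}N^\op$. Letting $f$ concentrate at $e$, we see that $a\ox b^\op\mapsto\tau(ab)$ is continuous for the minimal norm, and so is its GNS representation; compare \cite{EL}. Since $N$ is a factor, this representation is injective on the algebraic tensor product. It is therefore isometric, by minimality of the norm. Finally, $\Tr\alpha_f=\sum\tau(a_ib_i)=\ip{1}{k_f1}$.
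\end{proof}

For an ergodic action of a compact group with full multiplicity, $k$ is the Miyashita--Ulbrich action. In general, one may think of $k_fy$ as the part of $y$ that implements automorphisms $\alpha_g$ with $g\in\supp f$.

Write $T^\sharp$ for the image of the kernel of $T$, so that $T^\sharp y=\sum a_iyb_i$ and $k_f=\alpha_f^\sharp$. Directly from the expansion,
\begin{equation}\label{eq:sharp}
\begin{gathered}
(L_aT)^\sharp=L_aT^\sharp,\qquad (TL_a)^\sharp=R_aT^\sharp,\qquad (R_aTR_b)^\sharp=T^\sharp L_aR_b,\\
(\alpha_gT\alpha_g^{-1})^\sharp=\alpha_gT^\sharp\alpha_g^{-1},\qquad (T^\sharp y)^*=(T^*)^\sharp(y^*).
\end{gathered}
\end{equation}
The measure $\mu$ is invariant under conjugation up to the modular character of $H$.

\subsection{Position operators at small scales}

For the rest of this section we assume that $c:=\mu(\{e\})>0$. Then $H$ is unimodular. We normalise Lebesgue measure on $\hh$ so that $\exp$ has Jacobian $1$ at $0$. For $f\in C_c^\infty(\hh)$ and small $r>0$, define $f_r\in C_c^\infty(H)$ by $f_r(\exp rx)=f(x)$ near $e$ and by zero elsewhere. Put
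\[
E_r(f)=c^{-1}k_{f_r}.
\]
By positivity and \eqref{eq:sharp},
\begin{equation}\label{eq:cov}
\|E_r(f)\|\le C\|f\|_\infty,\qquad E_r(f)^*=E_r(\bar f),\qquad \alpha_gE_r(f)\alpha_g^{-1}=E_r(f\circ\Ad_g^{-1}).
\end{equation}

\begin{lemma}\label{lem:small}
As $r\to0$, uniformly for $f,f'$ in bounded subsets of $C_c^\infty(\hh)$ and $a$ in bounded subsets of $\A$,
\begin{enumerate}
\item $\|(L_a-R_a)E_r(f)\|\to0$;
\item $E_r(f)1\to f(0)1$ in the norm of $N$;
\item $\|E_r(f)E_r(f')-E_r(ff')\|\to0$.
\end{enumerate}
Moreover, $E_r(f)\to0$ strongly if $f(0)=0$, and $\|E_r(f)\|\ge1$ if $f\ge0$ and $f=1$ on a nonempty open set.
\end{lemma}

\begin{proof}
Let $\phi:\hh\to N$ be smooth and supported in a fixed compact set. Expanding in a Fourier series on a large cube and multiplying by a cutoff, we can write $\phi=\sum_lf^la_l$ with $f^l\in C_c^\infty(\hh)$, $|f^l|\le1$ and $\sum\|a_l\|\le C\|\phi\|_{C^{m+1}}$. By \eqref{eq:sharp} and \eqref{eq:cov},
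\begin{equation}\label{eq:symbol}
\Big\|\Big(\int L_{\phi_r(g)}\alpha_g\,dg\Big)^\sharp\Big\|+\Big\|\Big(\int R_{\phi_r(g)}\alpha_g\,dg\Big)^\sharp\Big\|\le C\|\phi\|_{C^{m+1}}.
\end{equation}
Since $R_ak_{f_r}=(\alpha_{f_r}L_a)^\sharp$ and $\alpha_gL_a=L_{\alpha_g(a)}\alpha_g$, statement (1) follows by taking $\phi(x)=f(x)(a-\alpha_{\exp rx}(a))$.

The Schwarz inequality for the positive measure $k$ gives
\[
\|k_{f_r}y-f(0)k(\{e\})y\|_2^2\le C\|f\|_\infty^2\,\ip{y}{k(\supp f_r\setminus\{e\})y}\to0 .
\]
This proves the assertion about strong convergence, and shows that $E_r(f)1\to f(0)z$ in $L^2$ for some $z$ with $\tau(z)=1$. By (1), $z$ commutes with $\A$, so $z=1$. By \eqref{eq:cov}, a derivative of $E_r(f)1$ along $X\in\hh$ is $E_r(\tilde f)1$, where $\tilde f(x)=-df_x([X,x])$ vanishes at $0$. So the convergence holds in every Sobolev norm, and (2) follows.

For (3), write $\alpha_{f'_r}=\sum a_j\tau(b_j\,\cdot)$. By \eqref{eq:sharp},
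\[
k_{f_r}k_{f'_r}=\Big(\sum_jR_{a_j}\alpha_{f_r}R_{b_j}\Big)^\sharp=\Big(\int f_r(g)R_{z(g)}\alpha_g\,dg\Big)^\sharp,\qquad z(g)=\sum_j\alpha_g(b_j)a_j .
\]
The operator $\sum\alpha_g(b_j)\tau(a_j\,\cdot)$ is $\int f'_r(h^{-1}g)\alpha_h\,dh$. Therefore $z(\exp rx)=cE_r(F_{r,x})1$, where
\[
F_{r,x}(y)=f'\big(r^{-1}\log(\exp(-ry)\exp(rx))\big).
\]
By the Baker--Campbell--Hausdorff formula, $F_{r,x}$ and each of its $x$-derivatives stay in a bounded subset of $C_c^\infty(\hh)$ for bounded $x$ and small $r$. Also $F_{r,x}(0)=f'(x)$. By (2), the function $\phi(x)=f(x)(z(\exp rx)-cf'(x))$ tends to zero in $C^{m+1}$. Now \eqref{eq:symbol} gives (3).

Finally, let $0\le\varphi\le f_r$ be smooth. By Lemma \ref{lem:measure},
\[
\|k_{f_r}\|\int\varphi\ \ge\ \|\kappa_\varphi\|\,(\tau\ox\tau)(\kappa_\varphi)\ \ge\ (\tau\ox\tau)(\kappa_\varphi^2)=\mu(\varphi^**\varphi)\ \ge\ c\int\varphi^2 .
\]
Let $\varphi$ increase to the indicator function of an open set on which $f_r=1$.
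\end{proof}

\subsection{The joint spectrum of position and frequency}

For $\psi\in C_c^\infty(\hh)$ and $s>0$ put
\[
P_s(\psi)=\int\psi(v)\alpha_{\exp sv}\,dv,\qquad\hat\psi(p)=\int\psi(v)e^{ip(v)}\,dv,\quad p\in\hh^* .
\]
Fix any two sequences $r_j\to0$ and $s_j\to0$, and a free ultrafilter on $\mathbb N$. All limits in $j$ are taken along this ultrafilter. Let $\mathfrak B$ be the $C^*$-algebra ultrapower of $\mathbb B(L^2(N))$.

By Lemma \ref{lem:small}, $E(f)=(E_{r_j}(f))_j$ extends to a $*$-homomorphism $C_0(\hh)\to\mathfrak B$. By the Baker--Campbell--Hausdorff formula, $P(\psi)=(P_{s_j}(\psi))_j$ is a $*$-homomorphism for the convolution product of the vector space $\hh$. The two commute, by \eqref{eq:cov} and because $s_j\to0$. We obtain a $*$-homomorphism
\[
\pi:C_0(\hh\oplus\hh^*)\to\mathfrak B,\qquad\pi(f\ox\hat\psi)=E(f)P(\psi).
\]
Let $\Sigma\subset\hh\oplus\hh^*$ be the closed set for which $\|\pi(F)\|=\sup_\Sigma|F|$ for all $F$.

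\begin{prop}\label{prop:group}
The set $\Sigma$ is invariant under $g\cdot(x,p)=(\Ad_gx,p\circ\Ad_g^{-1})$ for $g\in H$, and it is closed under negation and addition.
\end{prop}

\begin{proof}
Invariance follows by conjugating $\pi$ with $\alpha_g$. Conjugating with the antiunitary $y\mapsto y^*$ and using \eqref{eq:sharp} gives $\Sigma=-\Sigma$. Now let $(x,p),(x',p')\in\Sigma$.

\emph{Step 1: approximate eigenvectors.} Since $C_0(\hh\oplus\hh^*)$ is separable, a diagonal argument gives $y_j\in\A$ with $\|y_j\|_2=1$ and
\[
\|E_{r_j}(f)y_j-f(x)y_j\|_2\to0,\qquad\|P_{s_j}(\psi)y_j-\hat\psi(p)y_j\|_2\to0
\]
for all $f$ and $\psi$. As $\|\alpha_{\exp sv}P_s(\psi)-P_s(\psi(\cdot-v))\|\to0$ when $s\to0$, we also have
\begin{equation}\label{eq:freq}
\|\alpha_{\exp s_jv}(y_j)-e^{ip(v)}y_j\|_2\to0,
\end{equation}
uniformly for bounded $v$. Choose $z_j$ in the same way for $(x',p')$. We abbreviate $y^g=\alpha_g(y_j)$ and $z^h=\alpha_h(z_j)$.

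\emph{Step 2: the products do not vanish.} Let $\varphi\in C_c^\infty(H)$ be a probability density. The expansion $\alpha_\varphi=\sum a_i\tau(b_i\,\cdot)$ shows that $\alpha_\varphi:L^1(N)\to N$ is compact. So $\alpha_\varphi(y_j^*y_j)$ converges in norm. By Lemma \ref{lem:small}(1), $\|[a,y_j]\|_2\to0$ uniformly on bounded subsets of $\A$. Hence $\|[a,\alpha_\varphi(y_j^*y_j)]\|_1\to0$, and the limit is central. It has trace $1$, so it equals $1$. Likewise $\alpha_\varphi(z_jz_j^*)\to1$ in norm. Consequently, uniformly in $\xi\in L^2(N)$,
\begin{equation}\label{eq:flat}
\int\varphi(g)\|y^g\xi\|_2^2\,dg=(1+o(1))\|\xi\|_2^2,\qquad\int\varphi(h)\|\xi z^h\|_2^2\,dh=(1+o(1))\|\xi\|_2^2 .
\end{equation}
In particular,
\[
\rho_\varphi\big((T_j)_j\big)=\lim_j\iint\varphi(g)\varphi(h)\,\ip{y^gz^h}{T_j(y^gz^h)}\,dg\,dh
\]
is a state on $\mathfrak B$. Let $\rho$ be a weak$^*$ limit point of the $\rho_\varphi$ as $\supp\varphi$ shrinks to $e$.

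\emph{Step 3: frequencies add.} Put $\beta=\alpha_{\exp s_jv}$, $\lambda=e^{ip(v)}$ and $\lambda'=e^{ip'(v)}$. Then
\[
\beta(y^gz^h)-\lambda\lambda'y^gz^h=(\beta y^g-\lambda y^g)\,\beta(z^h)+\lambda y^g(\beta z^h-\lambda'z^h).
\]
Integrate the squared norm of the first term in $h$, and that of the second in $g$, using \eqref{eq:flat}. By \eqref{eq:freq}, the limit in $j$ of the root mean square norm of the left side is at most
\[
\sup_{g\in\supp\varphi}\big|e^{ip(\Ad_g^{-1}v)}-\lambda\big|+\sup_{h\in\supp\varphi}\big|e^{ip'(\Ad_h^{-1}v)}-\lambda'\big| .
\]
These estimates are uniform for bounded $v$. Shrinking $\supp\varphi$, we get $\rho(P(\psi))=\hat\psi(p+p')$.

\emph{Step 4: positions add.} Write $\rho(E(f))=\int f\,d\nu$, where $\nu$ is a positive measure on $\hh$ of mass at most $1$. Let $u\in C_c^\infty(\hh)$ have $L^2$-norm $1$, and put $f=u*u^*$. With $r=r_j$ and an orthonormal basis $(\xi_i)$ of $L^2(N)$, put $a_i=(cr^m)^{-1/2}\alpha_{u_r}(\xi_i)$. Then
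\[
\sum_iL_{a_i}R_{a_i^*}=(cr^m)^{-1}(\alpha_{u_r}\alpha_{u_r}^*)^\sharp=E_r(f^{(r)}),
\]
where $f^{(r)}\to f$ in $C_c^\infty(\hh)$. By Lemma \ref{lem:small}(2), $\sum a_ia_i^*\to1$ in norm. The same argument with $\bar u$ and the basis $(\xi_i^*)$ gives $\sum a_i^*a_i\to1$. So for $|\lambda|=1$, uniformly in $\xi$,
\[
\sum_i\|a_i\xi-\lambda\xi a_i\|_2^2=2\|\xi\|_2^2-2\re\big(\bar\lambda\ip{\xi}{E_r(f)\xi}\big)+o(1)\|\xi\|_2^2 .
\]
For any $\lambda,\lambda'$ of modulus $1$ we have
\[
a_iy^gz^h-\lambda\lambda'y^gz^ha_i=(a_iy^g-\lambda y^ga_i)z^h+\lambda y^g(a_iz^h-\lambda'z^ha_i).
\]
We use \eqref{eq:flat} as in Step 3, together with $\ip{y^g}{E_r(f)y^g}\to f(\Ad_gx)$ and the corresponding limit for $z^h$. Shrinking $\supp\varphi$ gives
\[
\Big(1-\re\Big(\bar\lambda\bar\lambda'\int f\,d\nu\Big)\Big)^{1/2}\le\big(1-\re(\bar\lambda f(x))\big)^{1/2}+\big(1-\re(\bar\lambda'f(x'))\big)^{1/2}.
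\]
Given $q\in\hh^*$, take $\lambda=e^{iq(x)}$, $\lambda'=e^{iq(x')}$ and $u=e^{iq}\epsilon^{m/2}u_0(\epsilon\,\cdot)$ for a fixed $u_0$. As $\epsilon\to0$, the function $f$ tends to $e^{iq}$ pointwise, with $|f|\le1$. Hence $\re\int e^{iq(w-x-x')}\,d\nu(w)=1$ for all $q$, and $\nu$ is the unit mass at $x+x'$.

Thus $\rho\circ\pi$ is evaluation at $(x+x',p+p')$, and this point lies in $\Sigma$.
\end{proof}

\begin{thm}\label{thm:nil}
Let a Lie group $H$ act continuously on a finite factor $N$, and suppose that \eqref{eq:hyp} holds. If the measure $f\mapsto\Tr\alpha_f$ has an atom at the identity, then $\hh$ is nilpotent.
\end{thm}

\begin{proof}
Suppose not. By Engel's theorem there is $X\in\hh$ with $W=(\ad X)^m\hh\ne0$. With $\hh_0=\ker(\ad X)^m$ we have $\hh=\hh_0\oplus W$. Fix a norm on $\hh$. Choose $\chi\in C_c^\infty(\hh\setminus\hh_0)$ with $0\le\chi\le1$ and $\chi=1$ near the unit sphere of $W$. Choose also a probability density $\psi\in C_c^\infty(\hh)$ supported in a small ball about $0$. Consider the set $\mathcal P$ of pairs $(r,s)$, with $r$ small and $0<s\le1$, such that
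\[
\|E_r(\chi)P_s(\psi)\|\ge\tfrac12 .
\]
Every small $r$ occurs in $\mathcal P$, because $\|E_r(\chi)\|\ge1$ and $P_s(\psi)\to1$ strongly as $s\to0$. On the other hand, $E_r(\chi)\to0$ strongly, and for $s_0>0$ the operators $P_s(\psi)$ with $s_0\le s\le1$ form a norm compact set of compact operators. So the positive numbers
\[
\bar s_j=\sup\{s:(r,s)\in\mathcal P,\ r\le1/j\}
\]
tend to $0$. Choose $(r_j,s_j)\in\mathcal P$ with $r_j\le1/j$ and $2s_j>\bar s_j$, and form $\Sigma$ for these sequences.

Since $\|E(\chi)P(\psi)\|\ge\frac12$, there is $\zeta=(x,p)\in\Sigma$ with $\chi(x)\ne0$, and so $x\notin\hh_0$. Since $(tr_j,2s_j)\notin\mathcal P$ for $0<t\le1$, we also have
\begin{equation}\label{eq:min}
\chi(x'/t)\,|\hat\psi(2p')|\le\tfrac12\qquad\text{for all }(x',p')\in\Sigma\text{ and }0<t\le1 .
\end{equation}

By Proposition \ref{prop:group}, $\Sigma$ is a closed $H$-invariant subgroup of $\hh\oplus\hh^*$. Its identity component $\Sigma^0$ is therefore an invariant linear subspace. The path $\exp(tX)\cdot\zeta-\zeta$ lies in $\Sigma^0$, so $X\cdot\zeta\in\Sigma^0$, and then $X^m\cdot\zeta\in\Sigma^0$. The first component of $X^m\cdot\zeta$ is $(\ad X)^mx\in W\setminus\{0\}$. After rescaling we obtain $(w,q)\in\Sigma^0$ with $w$ a unit vector of $W$. Applying \eqref{eq:min} to $(tw,tq)$ gives $|\hat\psi(2tq)|\le\frac12$ for all $0<t\le1$. This contradicts $\hat\psi(0)=1$.
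\end{proof}

\section{The structure of manifolds with trivial centre}\label{sec:main}

\subsection{From Weyl's law to an atom}

We return to the action of $H$ on the frame bundle. We use the Dixmier--Malliavin theorem \cite{DM}, by which every function in $C_c^\infty(H)$ is a finite sum of convolutions of two such functions.

\begin{lemma}\label{lem:atom}
The action of Proposition \ref{prop:integrate} satisfies \eqref{eq:hyp}, and $\mu(\{e\})>0$.
\end{lemma}

\begin{proof}
We know that $\A\subset N$. Let $f'\in C_c^\infty(H)$ be $K$-bi-invariant. Then $\alpha_{f'}$ is supported on $L^2(\B)$, and stays bounded when multiplied on both sides by powers of $\overline\Delta$. By the upper bound in (R5) these products are trace class, so $\alpha_{f'}$ has a kernel. If $0\le f\le f'$, the positive functional $a\ox b^\op\mapsto\tau(a\alpha_f(b))$ is dominated by the one for $f'$, and so by a multiple of $\tau\ox\tau$. By the Cauchy--Schwarz inequality it is bounded on $L^2(N)\ox L^2(N)$, which means that $\alpha_f$ is Hilbert--Schmidt. Such functions $f$ span $C_c^\infty(H)$, and the Dixmier--Malliavin theorem gives \eqref{eq:hyp}.

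Let $U_r=\{\exp X_w:|w|\le r\}K$. For small $r$ there is a smooth probability density $\varphi$ supported in $U_r$ with $\|\varphi\|_\infty\le Cr^{-n}$. Take $r=\frac12\lambda^{-1/2}$. If $b$ lies in the spectral subspace of $\overline\Delta$ for $[0,\lambda]$, then $\|\alpha_gb-b\|_2\le\frac12\|b\|_2$ for $g\in U_r$. Therefore
\[
\tfrac14\mathcal N(\lambda)\le\Tr(\alpha_\varphi^*\alpha_\varphi)=\mu(\varphi^**\varphi)\le C'\lambda^{n/2}\mu(U_r^{-1}U_r).
\]
The sets $U_r^{-1}U_r$ decrease to $K$, so the lower bound in (R5) gives $\mu(K)>0$.

Let $H^0$ be the identity component of $H$. For $h\in H$, the set of $g\in H^0$ with $g^{-1}hg\in K$ is real analytic, so it is either null or all of $H^0$. In the second case $h\in K$ and $(\Ad_h-1)\hh\subset\kk$. Then $h$ acts trivially on $V$, and so $h=e$. By Fubini's theorem, $\mu(gKg^{-1}\setminus\{e\})=0$ for almost every $g\in H^0$. Conjugation preserves $\mu$-null sets, so $\mu(K\setminus\{e\})=0$.
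\end{proof}

\subsection{The structure theorem and curvature}

\begin{thm}\label{thm:main}
Let $\B$ carry the structure of a compact noncommutative Riemannian manifold of dimension $n$ with trivial centre. Then it has a unique Levi-Civita connection $\nabla$. There exist
\begin{itemize}
\item a simply connected nilpotent Lie group $H$ of dimension $n$, with an inner product on its Lie algebra $\hh$,
\item a finite group $K$ of isometric automorphisms of $\hh$, and
\item an action of $H\rtimes K$ on a $\mathrm{II}_1$ factor, with algebra of smooth vectors $\A$,
\end{itemize}
such that $\B=\A^K$ and $T^k=(\A\ox\hh^{\ox k})^K$. Under this identification the inner product is induced by that of $\hh$, the braiding is the flip, and $\dee$ and $\nabla$ are given by \eqref{eq:intro}, where
\[
\Gamma^k_{ji}=\tfrac12\big(\langle[X_j,X_i],X_k\rangle-\langle[X_i,X_k],X_j\rangle+\langle[X_k,X_j],X_i\rangle\big).
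\]
In particular, the curvature tensor of $\nabla$ is that of the left invariant metric on $H$.
\end{thm}

\begin{proof}
The first statement is Theorem \ref{thm:LC}. By Proposition \ref{prop:integrate}, Lemma \ref{lem:atom} and Theorem \ref{thm:nil}, the Lie algebra $\hh=\kk\oplus V$ is nilpotent. For $A\in\kk$, the restriction of $\ad Y_A$ to $V$ is the skew-symmetric matrix $A$. It is nilpotent, and so it is zero. Thus $K$ is finite, $\hh=V$ and $\A=\F$. We take for $H$ the simply connected group of $\hh$. The factor $N$ is infinite dimensional by (R5).

The description of tensors is \eqref{eq:assoc}. We have $(\nabla\omega)[v\ox w]=X_w(\omega[v])+\omega[S_wv]$. The maps $\Gamma_w=-S_w$ are skew-symmetric, and $\Gamma_wv-\Gamma_vw=[w,v]$ by \eqref{eq:bracket}. These two properties characterise the Levi-Civita connection of the left invariant metric, and give the stated coefficients. The curvature is the same expression in $\Gamma$ and the structure constants as it is on $H$.
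\end{proof}

Ricci and scalar curvature are obtained from the curvature tensor by contraction with $\ev$, as in \cite{MRCurve}. We normalise them to agree with the usual ones on manifolds.

\begin{corl}\label{cor:torus}
The scalar curvature of a compact noncommutative Riemannian manifold with trivial centre is the constant
\[
-\tfrac14\sum_{i,j}\big|[X_i,X_j]\big|^2\ \le\ 0 .
\]
Suppose that it vanishes, or that the Ricci tensor is positive or negative semidefinite, or that $n\le2$. Then $\nabla$ is flat, and
\[
\B\cong M_l\big(C^\infty(\mathbb T^n_\theta)\big)^K
\]
for some $l\ge1$, some noncommutative $n$-torus and some finite group $K$. This applies in particular to every Einstein metric.
\end{corl}

\begin{proof}
The displayed number is the scalar curvature of a left invariant metric on a nilpotent Lie group. If the group is not abelian, its Ricci tensor has eigenvalues of both signs \cite{Mil}. Nilpotent Lie algebras of dimension at most two are abelian. So each hypothesis implies that $H=\R^n$, and $\nabla$ is flat.

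The operators $\alpha_f$ are compact, so $L^2(N)$ has a basis of joint eigenvectors of $H$, with finitely many eigenvalues, counted with multiplicity, in each bounded subset of $\hh^*$. In particular $N^H$ is finite dimensional. Let $p_1,\dots,p_l$ be minimal projections of $N^H$ with sum $1$. Since $N$ is a factor, $p_iNp_1$ contains a nonzero eigenvector $v_i$. The elements $v_i^*v_i$ and $v_iv_i^*$ are invariant, so after rescaling they equal $p_1$ and $p_i$. The matrix units $v_iv_j^*$ give $\A\cong M_l(p_1\A p_1)$.

The action on $p_1Np_1$ is ergodic. As in \cite{OPT}, each eigenspace is then spanned by a unitary, the eigenvalues form a group $\Lambda\subset\hh^*$, and the unitaries form a projective representation of $\Lambda$. This group is discrete, and it has rank $n$ by (R5). The smooth vectors are the rapidly decreasing series in these unitaries, so $p_1\A p_1\cong C^\infty(\mathbb T^n_\theta)$.
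\end{proof}

\begin{example}
Let $\B$ be the smooth algebra of a quantum Heisenberg manifold \cite{Rie}, with parameters for which the underlying rotation of $\mathbb T^2$ is minimal. Its von Neumann algebra is the factor $L^\infty(\mathbb T^2)\rtimes\mathbb Z$. The Heisenberg group acts on it, and gives the calculus $\Omega=\B\ox\hh$; see \cite{CS,BGM}. We take $\sigma$ to be the flip, so that (R1) and (R3) are immediate.

As a representation of the Heisenberg group, $L^2(\B)$ is the $L^2$-space of the classical nilmanifold, with the same smooth vectors. This gives (R4) and (R5). It also gives (R2), since bimodule maps are scalar matrices and no nonzero element of $\hh_\C$ acts boundedly. So the axioms hold with $n=3$ and $\hh$ not abelian. The same reasoning applies to simple noncommutative tori.
\end{example}

\section{Nontrivial centres and non-tracial volumes}\label{sec:limits}

Theorem \ref{thm:main} determines the calculus, the connection and the curvature in terms of an action of a nilpotent group. It does not classify those actions, beyond the abelian case in Corollary \ref{cor:torus}.

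We have not treated algebras with a nontrivial centre. There the structure constants in \eqref{eq:bracket} should become central functions, and ordinary manifolds show that the curvature is unrestricted. The analogy with collapsing suggests that the isotropy Lie algebras over the spectrum of the centre are nilpotent, but we have not proved this.

Two well-known sources of curvature also lie outside Definition \ref{def:main}. On the Podle\'s sphere the Haar state is not a trace, and the braiding is not an involution \cite{MR}. For the curved metrics on noncommutative tori considered in \cite{Ros}, the inner product is compatible with only one of the two module structures. Corollary \ref{cor:torus} shows that some departure from the axioms is unavoidable: every curved compact noncommutative surface with trivial centre violates at least one of them.

\end{document}
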